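\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ty}{\mathsf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{frontmatter}
\title{The Algebraic Hypergeometric Functions of Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maier uniformized several families of algebraic ${}_nF_{n-1}$'s by rational functions, using curves traced out by the roots of trinomials. Here all hypergeometric functions that admit such a uniformization are determined, with no restriction on the order, the parameters, or the monodromy. Up to integer displacement, cancellation and Galois conjugation of parameters, the irrational ones form three infinite families and nineteen sporadic cases. Each positive genus is shown to occur only finitely often. The Riemann surfaces and degrees of all the algebraic functions in Maier's representation theorem are also found.
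\end{abstract}
\end{frontmatter}

\section{Introduction}

The series
\[
F(\zeta)={}_nF_{n-1}(a_1,\dots,a_n;b_1,\dots,b_{n-1};\zeta)
=\sum_{k=0}^\infty\frac{(a_1)_k\cdots(a_n)_k}{(b_1)_k\cdots(b_{n-1})_k\,k!}\,\zeta^k
\]
sometimes defines an algebraic function. The cases were found by Schwarz for $n=2$, by Beukers and Heckman~\cite{BH} for irreducible monodromy, and by F\"urnsinn and Yurkevich~\cite{FY} in general. One may then ask whether $F$ has a \emph{rational uniformization} $F(R_1(t))=R_2(t)$, with $R_1,R_2$ rational and $R_1$ nonconstant. By L\"uroth's theorem, it has one exactly when its Riemann surface has genus zero.

Maier~\cite{Maier} studied this question for imprimitive monodromy, building on work of Birkeland and of Kato and Noumi~\cite{KN}. He expressed a large class of ${}_nF_{n-1}$'s through powers of the roots of $x^n-gx^p-\beta$ \cite[Thm.~4.4]{Maier}. He then determined when the \emph{Schwarz curve} traced out by a tuple of these roots is rational \cite[Cor.~6.4]{Maier}, and derived uniformizations from the rational curves and from some quotients. This method gives sufficient conditions only, because the Riemann surface of $F$ is in general a quotient of a cover of a Schwarz curve. In this paper the question is settled for every hypergeometric function.

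Reduce the multisets $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_{n-1},1\}$ modulo~$\ZZ$, and cancel common entries. The resulting pair $(\alpha;\beta)$ will be called the \emph{datum} of~$F$. If its entries are rational, its \emph{conjugates} are the pairs $(k\alpha;k\beta)$ with $k$ prime to their denominators. Write $[a]_m=\{\frac am,\dots,\frac{a+m-1}m\}$, with $[a]_0$ empty.

\begin{theorem}\label{thm:main}
Let $F$ be a hypergeometric function that is algebraic but not rational. Then $F$ has a rational uniformization if and only if its datum is conjugate to one of the nineteen in Table~\ref{tab}, or is, after cancellation, one of
\begin{itemize}
\item[\rm(i)] $([a]_n;\ [a]_{n-1}\cup\{0\})$, with $n\ge1$ and $a\in\QQ$;
\item[\rm(ii)] $(\{a,-a\};\ \{0,\frac12\})$, with $a\in\QQ$;
\item[\rm(iii)] $([0]_n;\ [0]_{n-2}\cup[0]_2)$, with $n\ge3$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:finite}
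For each $g\ge1$, the algebraic hypergeometric functions of genus $g$, of all orders together, have only finitely many data.
\end{theorem}

\begin{table}[t]
\caption{The sporadic data of genus zero. Here $D$ is the degree of $F$ over $\CC(\zeta)$, and $c_0,c_1,c_\infty$ count the points above $\zeta=0,1,\infty$. The cyclotomic polynomial $\Phi_m$ stands for the reduced fractions with denominator~$m$.}
\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.25}
$\begin{array}{r|l|l|r|l}
\hline
&\alpha&\beta&D&c_0,c_1,c_\infty\\ \hline
1&\frac16,\frac23&0,\frac12&9&6,3,2\\
2&\frac16,\frac12,\frac56&0,\frac13,\frac23&8&4,4,2\\ \hline
3&\frac18,\frac58,\frac34&0,\frac13,\frac23&16&6,10,2\\
4&\frac1{10},\frac35,\frac45&0,\frac13,\frac23&25&9,15,3\\
5&\frac19,\frac49,\frac23,\frac79&0,\frac14,\frac12,\frac34&27&8,18,3\\
6&\Phi_2\Phi_8&\Phi_1\Phi_5&16&4,12,2\\
7&\Phi_2\Phi_4\Phi_6&\Phi_1\Phi_5&16&4,12,2\\
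8&\Phi_2\Phi_{10}&\Phi_1\Phi_3\Phi_6&20&6,14,2\\ \hline
9&\frac14,\frac34&0,\frac13&8&4,4,2\\
10&\frac16,\frac12&0,\frac13&8&4,4,2\\
11&\frac14,\frac7{12}&0,\frac13&16&8,8,2\\
12&\frac1{10},\frac12,\frac9{10}&0,\frac15,\frac45&12&4,8,2\\
13&\frac16,\frac12,\frac56&0,\frac15,\frac45&12&4,8,2\\
14&\frac1{10},\frac12,\frac9{10}&0,\frac13,\frac23&20&8,12,2\\
15&\frac16,\frac13,\frac56&0,\frac14,\frac34&27&9,15,5\\ \hline
16&\Phi_9&\Phi_1\Phi_2\Phi_8&27&5,21,3\\
17&\Phi_9&\Phi_1\Phi_2\Phi_4\Phi_6&27&5,21,3\\
18&\Phi_3\Phi_{12}&\Phi_1\Phi_2\Phi_8&27&5,21,3\\
19&\Phi_2\Phi_6\Phi_{12}&\Phi_1\Phi_9&56&8,44,6\\ \hline
\end{array}$
\end{table}

Families (i) and (ii) are classical. They are uniformized, as is (iii) for odd~$n$, by Theorems 7.1--7.3 of~\cite{Maier}. For even $n=2m$, family (iii) is uniformized near $t=1$ by
\begin{equation}\label{eq:sample}
\begin{gathered}
\sum_{k=0}^\infty\binom{2mk}{2k}x^{2k}=\frac12\left[\frac1{mu-m+1}+\frac1{mtu-m+1}\right],\\
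x=u^{m-1}(1-u),\qquad u=\frac{1+t^{m-1}}{1+t^m}.
\end{gathered}
\end{equation}
Indeed, $\sum_k\binom{mk}kx^k=(mu-m+1)^{-1}$ by P\'olya's identity \cite[\S\,3]{Maier}, and replacing $u$ by $tu$ changes the sign of~$x$.

Some of the sporadic coverings have appeared before. Tetrahedral ${}_2F_1$'s such as those of lines 9--11 were evaluated by Vidunas~\cite{Vid}. Schwarz maps of algebraic ${}_3F_2$'s were studied by Kato~\cite{Kato}, and the coverings attached to exceptional Weyl groups by Roberts and Rodriguez Villegas~\cite{Rob,RRV}. The point of Theorem~\ref{thm:main} is that the list is complete. Even within Maier's class it cannot be read off from the genera of the Schwarz curves: those belonging to lines 6, 7 and~8 have genus $4$, $9$ and~$49$. The uniformization of a \emph{power} of $F$, also considered in~\cite{Maier}, is a weaker property and is not classified here.

In \S\,\ref{sec:mono} the sheets of $F$ are identified with an orbit of a reflection group, and in \S\,\ref{sec:obs} the obstructions to genus zero are derived. Sections \ref{sec:kummer} and~\ref{sec:tri} treat the infinite series of monodromy groups. Sections \ref{sec:low} and~\ref{sec:high} treat the exceptional ones.

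\section{Monodromy and sheets}\label{sec:mono}

Put $e(x)=\exp(2\pi{\rm i}x)$, and call $x$ a \emph{parameter} of a matrix if $e(x)$ is an eigenvalue. Let $(\alpha;\beta)$ be a datum of \emph{rank} $n=|\alpha|=|\beta|\ge1$, and let $V=\CC^n$. The following facts are taken from \cite[\S\S\,3--5]{BH}.
\begin{itemize}
\item[(M1)] (Levelt.) Up to conjugacy there is a unique pair $A,B\in GL(V)$, with parameters $\alpha,\beta$, such that $R=AB^{-1}$ satisfies $\operatorname{rank}(R-1)=1$. The group $H=\langle A,B\rangle$ is irreducible. Conversely, an irreducible pair with this rank property has disjoint spectra.
\item[(M2)] $H$ is finite if and only if the datum is rational and the two sets in each of its conjugates interlace on $\mathbb R/\ZZ$. In that case $A$ and $B$ have simple eigenvalues.
\item[(M3)] Let $W$ be the normal closure of $R$ in~$H$. If $W$ is reducible, then $\alpha$ and $\beta$ are both stable under translation by $1/d$ for some prime~$d$. If $W$ is irreducible and $H$ is imprimitive, the characteristic polynomials of $A,B$ are, in some order,
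\begin{equation}\label{eq:tri}
x^{p+q}-cc',\qquad (x^p-c)(x^q-c'),\qquad \gcd(p,q)=1.
\end{equation}
\end{itemize}
A datum is \emph{admissible} if $H$ is finite and $0\in\beta$. It is \emph{Kummer} if it has the translation property in~(M3). It is \emph{trinomial} if it comes from~(\ref{eq:tri}) after cancelling any common factor. For an admissible datum, let $f$ span the fixed line of $B$, and put $\OO=Hf$ and $D=|\OO|$.

\begin{lemma}\label{lem:sheets}
If $F$ is algebraic and not rational, its datum is admissible. The branches of $F$ can be identified with $\OO$ so that the monodromies at $0,1,\infty$ act as $B,R,A^{-1}$. Conjugate data give the same Riemann surface.
\end{lemma}

\begin{proof}
On the solution space of the hypergeometric equation, $h_0$ and $h_\infty^{-1}=h_1h_0$ have parameters $\{-b_j\}\cup\{0\}$ and $\{-a_j\}$, and $\operatorname{rank}(h_1-1)\le1$. So $h_1$ acts nontrivially on at most one composition factor. The other factors are lines on which $h_0$ and $h_1h_0$ agree.

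The branches of $F$ span a semisimple submodule. Hence $F=F_1+F_2$, where both terms are fixed by $h_0$, the first is fixed by $h_1$, and the second lies in a copy of the exceptional factor. Then $F_1$ is rational, so $F_2\ne0$. By (M1), the exceptional factor has datum $(-\alpha;-\beta)$. Finally, applying a field automorphism to $A,B,f$ does not change the permutation action on~$\OO$.
\end{proof}

From now on all data are admissible. Let $X$ be the Riemann surface and $g$ its genus, and let $c_0,c_1,c_\infty$ count the cycles of $B,R,A$ on~$\OO$. The Hurwitz formula reads
\begin{equation}\label{eq:RH}
2g-2=D-c_0-c_1-c_\infty .
\end{equation}
Since $H=W\langle B\rangle$, one has $\OO=Wf\cong W/P$, where $P$ is a parabolic subgroup of the reflection group~$W$. If the mirrors of $W$ form one orbit, each contains $DN_P/N_W$ points of $\OO$, where $N_P,N_W$ count the mirrors of $P,W$. Standard facts on reflection groups will be taken from~\cite{LT}. Real reflection groups are denoted by their types.

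\begin{lemma}\label{lem:structure}
If a datum of rank $n\ge2$ is neither Kummer nor trinomial, then $H$ is primitive. If moreover $n\ge4$, then $W$ is one of
\[
\ty D_4,\ \ty F_4,\ \ty H_4,\ \ty E_6,\ \ty E_7,\ \ty E_8,\ G_{29},\ G_{31},\ G_{32},\ G_{33},\ G_{34}.
\]
\end{lemma}

\begin{proof}
By (M3), $W$ is irreducible and $H$ is primitive. For $n\ge4$, an imprimitive irreducible reflection group other than $\ty D_4$ has a unique system of imprimitivity \cite[Ch.~2]{LT}, which $H$ would preserve. By the Shephard--Todd classification, it remains to exclude $W=\mathfrak S_{n+1}$. Its normalizer is $\CC^*W$, so $B$ would be a scalar multiple of some $w\in W$, and $w,R$ would generate~$W$. Now transitivity and primitivity give the following fact.
\begin{itemize}
\item[(S)] If $w$ and a transposition $\tau$ generate $\mathfrak S_k$, then one of $w,\tau w$ is a $k$-cycle, and the other has two cycles of coprime lengths.
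\end{itemize}
So the datum would be trinomial.
\end{proof}

\section{Obstructions to genus zero}\label{sec:obs}

The finite cyclic group $C=\{c\in\CC^*:c\,\OO=\OO\}$ commutes with $H$, so it acts faithfully on~$X$. Call a cycle of $B$, $R$ or $A$ \emph{marked} if it contains two distinct proportional vectors. Consider also the condition
\begin{equation}\label{eq:star}
\text{no power of $A$ is a scalar other than $1$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:marked}
If $g=0$, there are at most two marked cycles in all. For any $g$, if {\rm(\ref{eq:star})} fails then every cycle of $A$ is marked and $c_\infty\le2g+2$.
\end{lemma}

\begin{proof}
Marked cycles are the points of $X$ with nontrivial stabilizer in~$C$. A cyclic group acting on the sphere has at most two such points. A scalar power of $A$ fixes every point above $\infty$, and a nontrivial automorphism of $X$ has at most $2g+2$ fixed points.
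\end{proof}

The second obstruction is Scott's inequality~\cite{Scott}, a standard tool in genus-zero problems (cf.~\cite{GT}). It says that for every $H$-module $U$,
\[
\delta(U):=\dim U+2\dim U^H-\dim U^B-\dim U^R-\dim U^A\ge0 .
\]
The function $\delta$ is additive, $\delta(V)=0$, and $\delta(\CC[\OO])=2g$ by~(\ref{eq:RH}). Let $K$ be the stabilizer of $f$ in~$H$. A module generated by a $K$-fixed vector is a summand of $\CC[\OO]$. This proves the next lemma.

\begin{lemma}\label{lem:scott}
If $U$ is generated by a $K$-fixed vector, then $\delta(U)\le2g$ and $\dim U^A\le c_\infty$.
\end{lemma}

\begin{lemma}\label{lem:star}
Let $g=0$. Then {\rm(\ref{eq:star})} holds if $n\ge3$ and $H$ acts irreducibly on the traceless endomorphisms of~$V$. It also holds if $W=\ty E_6$ or~$\ty E_7$.
\end{lemma}

\begin{proof}
In the first case, let $f^*$ be dual to $f$ under an invariant Hermitian form. Then $f\otimes f^*$ generates $V\otimes V^*$, so $c_\infty\ge n\ge3$.

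In the second case $H\subset\CC^*W$. Let $cw\in H$ act on $\Sym^2V$ as $w$ does. This module is the sum of a trivial and a nontrivial irreducible module, and is generated by $f\bar f$. So $c_\infty\ge n/2\ge3$. In both cases Lemma~\ref{lem:marked} applies.
\end{proof}

\section{Infinite series: Kummer data}\label{sec:kummer}

\begin{proposition}\label{prop:kummer}
The Kummer data of genus zero are those of family {\rm(iii)} with $n$ even, and the conjugates of lines {\rm1} and~{\rm2}. Outside that family, only finitely many have genus below any given bound.
\end{proposition}

\begin{proof}
The sets $\alpha,\beta$ are the preimages, under multiplication by a prime $d$, of the sets in a datum $(\alpha';\beta')$. Primes will mark the objects attached to the latter. By (M1) one may take $V=(V')^d$, with $R$ acting as $R'$ on the first summand, and
\[
B(v_1,\dots,v_d)=(B'v_d,v_1,\dots,v_{d-1}).
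\]
The same formula gives $A$ in terms of~$A'$. Hence $(\alpha';\beta')$ is admissible, $W=(W')^d$, $f=(f',\dots,f')$ and $\OO=(\OO')^d$. Put $\iota=D'-c_1'\ge1$ and $E=(D')^{d-1}$. Then $D-c_1=\iota E$.

The power $B^d$ acts diagonally as~$B'$. At most $E$ of its cycles project to a given cycle of $B'$ in the first coordinate. Over the fixed point $f'$ there are at most $c_0'(D')^{d-2}\le E-(D'-c_0')$.

The cycles of $B^d$ are permuted by $B$ in orbits of length $d$ or~$1$. Suppose $Bv=B^{dk}v$. Then $v_j=(B')^kv_{j+1}$ for $j<d$, and $kd\equiv1$ modulo the length of the $B'$-cycle of~$v_d$. So each cycle of $B'$ gives at most one orbit of length~$1$. The same reasoning applies to $A$, and therefore
\[
d(c_0+c_\infty)\le(c_0'+c_\infty')(E+d-1)-(D'-c_0').
\]
By (\ref{eq:RH}), $c_0'+c_\infty'\le\iota+2$. Substitution gives
\begin{equation}\label{eq:kummer}
2dg\ge\bigl(\iota(d-1)-2\bigr)(E-1)+D'-c_0'.
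\end{equation}

If $\iota(d-1)\ge3$, then $(D')^{d-1}\le2dg+1$. So $g>0$, and $g$ bounds $d$ and~$D'$. A bound on $D$ leaves finitely many data, since $H$ embeds in~$\mathfrak S_D$.

If $\iota(d-1)=2$, then $c_0'\le3$ and $D'\le6g+3$. When $g=0$, (\ref{eq:kummer}) forces $B'=1$. Then $V'$ is a line and $\iota=D'-1$, so $(d,D')=(2,3)$ or $(3,2)$. These are lines 1 and~2, and the cycle counts in Table~\ref{tab} show that they have genus zero.

If $\iota=1$ and $d=2$, then $R'$ is a transposition of $\OO'$. Put $m=D'$. As $B'$ has a fixed point, transitivity makes it an $(m-1)$-cycle. So $H'=\mathfrak S_m$, and $V'$ is the standard representation. The datum is that of family (iii) with $n=2m$, which has genus zero by~(\ref{eq:sample}).
\end{proof}

\section{Infinite series: Trinomial data}\label{sec:tri}

In this section $n=p+q$ with $\gcd(p,q)=1$, and the rank is $n$ or $n-1$. Since $0\in\beta$, a trinomial datum comes by cancellation from one of
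\[
\text{I}:\ ([a]_n;\ [a]_p\cup[0]_q),\qquad\quad
\text{II}:\ ([-a]_p\cup[a]_q;\ [0]_n),
\]
where $a\in\QQ$, and $a\notin\ZZ$ in type~II. These are the data of the algebraic functions in parts (i) and (ii) of \cite[Thm.~4.4]{Maier}, for all values of the indices $\ell,\kappa$ there. Put $k=q$ in type~I and $k=n$ in type~II. Let $M$ be the denominator of $a$, and set
\[
\varepsilon=e(a),\qquad r=\gcd(M,k),\qquad N=M/r.
\]
Let $\mu_M$ denote the group of $M$th roots of unity.

\subsection{The Riemann surface}

\begin{theorem}\label{thm:degree}
One has $W\cong G(N,N,n)$, and $\OO$ can be identified with the orbit under this group of $(1,\varepsilon^{-1},\dots,\varepsilon^{-(k-1)},0,\dots,0)\in\CC^n$. Hence
\begin{equation}\label{eq:degree}
D=\frac{n!}{(n-k)!\,\bigl((k/r)!\bigr)^r}\,N^{\min(k,n-1)}.
\end{equation}
\end{theorem}

\begin{proof}
In type I, extend a basis $v_0,\dots,v_{n-1}$ by $v_{j+n}=\varepsilon v_j$. Let $Av_j=v_{j+1}$, and let $R$ exchange $v_0$ and~$v_q$. Then $B=RA$ fixes $f=v_0+\dots+v_{q-1}$. Put $u_i=v_{iq}$.

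In type II, let $v_{j+n}=v_j$ and $Bv_j=v_{j+1}$, let $R$ exchange $v_0$ and $\varepsilon v_p$, and let $A=RB$. Put $f=v_0+\dots+v_{n-1}$ and $u_i=\varepsilon^iv_{ip}$.

In both types $A,B$ have the required parameters before cancellation. The group $W$ is generated by the exchanges $u_i\leftrightarrow u_{i+1}$, where $u_{i+n}=\varepsilon^ku_i$. Since $\varepsilon^k$ has order $N$, this is $G(N,N,n)$. In the basis $u_0,\dots,u_{n-1}$, the vector $f$ has the stated coordinates in some order.

If $N>1$ there is no cancellation, and (M1) applies. If $N=1$, one discards the line fixed by $W=\mathfrak S_n$, which does not affect the orbit. Finally, each coset of $\mu_N$ in $\mu_M$ contains $k/r$ coordinates of~$f$. The orbit consists of all vectors with this property and $n-k$ zeros, with the product of the coordinates prescribed if $k=n$.
\end{proof}

\subsection{Genera}

\begin{proposition}\label{prop:tri}
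The trinomial data of genus zero all lie in families {\rm(i)--(iii)}, except for the conjugates of lines {\rm3--8}, which do have genus zero. Outside these families, only finitely many have genus below any given bound.
\end{proposition}

\begin{proof}
Type I with $q=1$ lies in family (i), and type II with $n=2$ is family~(ii). These cases are now excluded. Put $m(k,r)=k!/\bigl(r\,((k/r)!)^r\bigr)$. For $r\ge2$, its smallest values when $k=2,\dots,6$ are $1,2,3,24,10$. For $r\ge2$ and $k\ge7$ it exceeds $k^2/2$, and it grows at least exponentially in~$k$.

\smallskip
\emph{Type I, $M=1$.} Here $\OO$ is the set of $q$-subsets of the $n$ roots. This case is in essence known from the study of reducible trinomials~\cite{Sch}. The datum is symmetric in $p,q$, and lies in family (i) or (iii) if $\min(p,q)\le2$.

Otherwise $n\ge7$, and $\CC[\OO]$ contains the permutation module $U$ on $3$-subsets. An $l$-cycle has $t_l=(l-1)(l-2)/6$ orbits on $3$-subsets, with $2/3$ added if $3\mid l$. At most one of $p,q,n$ is divisible by $3$, and $pq\ge3(n-3)$. Hence
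\[
2g\ge\delta(U)=\binom{n-2}2+2-t_n-t_p-t_q-\Bigl\lfloor\frac p2\Bigr\rfloor-\Bigl\lfloor\frac q2\Bigr\rfloor\ge\frac{(n-1)(n-5)}6 .
\]

\emph{Type I, $M>1$.} Since $A^n=\varepsilon$, Lemma~\ref{lem:marked} gives $D\le(2g+2)nM$. By~(\ref{eq:degree}),
\[
\frac1n\binom nq\,m(q,r)\,N^{q-1}\le2g+2 .
\]
Thus $g$ bounds $N$, $q$ and~$n$. For $g=0$ the solutions are
\[
(p,q,M)=(1,2,2),\ (3,2,2),\ (1,2,4),\ (1,3,3).
\]
The first lies in family (ii). In the second, $\OO$ consists of the $20$ roots of~$\ty A_4$. Then $A$ has two marked cycles, and $R$ negates a root, giving a third. In the last two, $W\cong\mathfrak S_4$ acts simply transitively on $\OO$, and $B$ acts as conjugation by an element of order $3$ or~$4$. So $c_0=10$ and $c_1=12$, and $g=0$ would need $c_\infty=4$, against Lemma~\ref{lem:marked}.

\smallskip
\emph{Type II, $r>1$.} Now $A^{pqN}$ is the scalar $\varepsilon^{pN}=\varepsilon^{-qN}$, of order~$r$. So $D\le(2g+2)pqM$, that is,
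\[
m(n,r)\,N^{n-2}\le(2g+2)\,pq .
\]
Again $g$ bounds $n$ and~$M$. For $g=0$ the solutions are
\[
(n,M)=(3,3),\ (4,2),\ (3,6),\ (4,4),\ (6,2).
\]
The first two lie in family (i). In the next two $\mathfrak S_4$ acts simply transitively, and they are excluded as before. The last is line~8. There $\OO$ consists of the $3$-subsets of six points, and $B,A$ act as a $6$-cycle and a $5$-cycle followed by complementation. This gives $(c_0,c_1,c_\infty)=(6,14,2)$.

\smallskip
\emph{Type II, $r=1$.} In the basis $v_j$, the orbit is the set of vectors in $\mu_M^n$ with product~$1$. A fraction $1/M$ of them is fixed by~$R$. Put
\[
\nu_l=\frac1l\sum_{t\mid l,\ \gcd(t,M)=1}\varphi(t)\,M^{l/t-1}.
\]
Burnside's lemma gives $c_0=\nu_n$. It also shows that the two monomial blocks of $A$ have $\nu_p$ cycles on $\mu_M^p$ and $\nu_q$ cycles on~$\mu_M^q$. The lengths are $M$ times divisors of $p$ and of $q$, so $A$ has $M\nu_p\nu_q$ cycles on~$\mu_M^n$. The scalars permute the $M$ level sets of the product transitively, so $c_\infty=\nu_p\nu_q$. Therefore
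\begin{equation}\label{eq:genus}
2g-2=\tfrac12M^{n-2}(M-1)-\nu_n-\nu_p\nu_q .
\end{equation}

For $n=3$, this says that $12g=(M-2)(M-4)$ for even $M$, and $12g=(M-1)(M-5)$ for odd~$M$. The values $M=2,4,5$ give a member of family~(i) and lines 3 and~4.

For $n=4$, one has $\nu_4=(M^3+M+2)/4$ and $\nu_3\le(M^2+2)/3$. The value $M=3$ gives $g=0$ and line~5. For $M\ge5$ the genus is positive and tends to infinity.

For $n\ge5$, put $b_l=\nu_l/M^{l-1}$, so that
\[
\Delta:=(2g-2)/M^{n-2}=\tfrac12(M-1)-Mb_n-b_pb_q .
\]
If $M\ge3$, then $b_2\le\frac23$, $b_3\le\frac{11}{27}$ and $b_4\le\frac8{27}$. For $l\ge5$ one has
\[
b_l\le\bigl(1+(l-1)3^{-\lceil l/2\rceil}\bigr)/l\le\tfrac{31}{135}.
\]
Hence $b_pb_q\le\frac8{27}$ and $\Delta\ge\frac2{135}$.

If $M=2$, then $n$ is odd. The numbers $b_2,\dots,b_7$ are $\frac12,\frac12,\frac14,\frac14,\frac3{16},\frac5{32}$, and $b_l\le\frac18$ for $l\ge8$. So $g=0$ for $n=5$, giving lines 6 and~7, while $\Delta\ge0$ for $n=7$ and $\Delta\ge\frac18$ for $n\ge9$.
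\end{proof}

\section{Exceptional groups: Ranks two and three}\label{sec:low}

In this section and the next, the datum is neither Kummer nor trinomial. Let $\overline H$ be the projective image of $H$, and $\Lambda$ the orbit of the line~$\CC f$. The order of $B$ equals its projective order, because $B$ has the eigenvalue~$1$. Under (\ref{eq:star}) the same is true of~$A$.

\begin{proposition}\label{prop:two}
In rank two, $g=0$ exactly for the conjugates of lines {\rm9--11}.
\end{proposition}

\begin{proof}
The group $\overline H$ is tetrahedral, octahedral or icosahedral. Let $l,m\le5$ be the projective orders of $A,B$. After conjugation, $\beta=\{0,\frac1m\}$ and $\alpha=\{x,y\}$ with $0<x<\frac1m<y<1$.

Suppose (\ref{eq:star}) holds. Then $x,y\in\frac1l\ZZ$, so $m<l$. If $m=2$, (M2) forces $y=1-x$, and the datum is trinomial. If $m>2$, then $m,l$ are coprime, so $\alpha$ and $\beta$ may be conjugated independently. This forces $\alpha=\{\pm\frac1l\}$. But then (\ref{eq:star}) fails for $l=4$, and (M2) fails for $l=5$. So (\ref{eq:star}) never holds.

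As $|\Lambda|>l$, there are at least two marked cycles of~$A$. If $g=0$, no cycle of $B$ or $R$ can then be marked. In particular, the second eigenline of $B$ is not in~$\Lambda$. Hence $\overline H$ is tetrahedral, $m=3$ and $|\Lambda|=4$. Conversely, in this situation $X/C$ has degree $4$ and genus zero, with two points above~$\infty$. If $R$ has no marked cycle, then $X\to X/C$ is branched at only these two points, and $g=0$.

The orders of $y-x$ and of $x+y-\frac13$ modulo $\ZZ$ are the projective orders of $A$ and~$R$. They must be $(3,2)$, $(2,3)$ or $(3,3)$. In the first case $R$ preserves no line of $\Lambda$, so $g=0$. The solutions $(\frac14,\frac7{12})$ and $(\frac1{12},\frac34)$ are conjugate and give line~11.

In the other cases the solutions are $(\frac14,\frac34)$, $(\frac1{12},\frac7{12})$, $(\frac16,\frac12)$ and $(\frac16,\frac56)$. Here $R$ is conjugate in $H$ to some $cB^j$, with $j=-1$ if $l=2$ and $j=1$ if $l=3$. It has no marked cycle exactly when $c=1$, that is, when $\det R=e(j/3)$. This selects lines 9 and~10. In all three lines $C=\langle A^l\rangle$ and $D=4|C|$.
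\end{proof}

\begin{proposition}\label{prop:three}
In rank three, $g=0$ exactly for the conjugates of lines {\rm12--15}.
\end{proposition}

\begin{proof}
The finite primitive subgroups of $PGL_3(\CC)$ have orders $36$, $72$, $216$, $60$, $168$ and $360$~\cite{Bli}. In the Hessian group, of order $216$, an element with simple eigenvalues has order $3$, $4$ or~$6$, and $R$ has order $2$ or~$3$. In the other groups such an element has order $3$, $4$, $5$ or~$7$, and $\det R=-1$.

Suppose first that (\ref{eq:star}) holds. The six parameters are distinct, so $A$ and $B$ do not both have order~$4$. If neither did, then either both would have odd order with $\det R=-1$, which is impossible, or $\alpha\cup\beta=[0]_6$, which is Kummer. So exactly one has order~$4$. Its determinant is then $\pm1$, so its parameters are $\{\frac14,\frac12,\frac34\}$ or $\{0,\frac14,\frac34\}$. In the first case (M2) gives $\beta=[0]_3$, which is trinomial. In the second, interlacing and $\det A=\det R$ force $A$ to have order~$6$, with $\alpha=\{\frac16,x,\frac56\}$. The value $x=\frac12$ is trinomial, and $x=\frac13,\frac23$ give the conjugates of line~15.

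For that line $R$ has order $3$, so $W=G_{25}$. The group $H$ is defined over $\QQ(e(\frac13))$ and has determinants in $\mu_3$, so $H=W$. As $P$ contains $B$, of order $4$, it is $G_4$, and $D=27$. A mirror contains nine points of $\OO$, so $c_1=15$. Each of $B,B^2,A^3$ fixes three points, and $A,A^2$ fix none. So $c_0=9$, $c_\infty=5$ and $g=0$.

Suppose now that $g=0$ and (\ref{eq:star}) fails, so that $A$ has at most two cycles on~$\Lambda$. The groups of orders $72$, $216$, $168$ and $360$ act irreducibly on traceless endomorphisms~\cite{BNRT}, so Lemma~\ref{lem:star} excludes them. In the group of order $36$, both $A$ and $B$ generate the cyclic quotient of order~$4$. They therefore have projective order $4$, and $|\Lambda|=9$, which is too large.

In the icosahedral group $|\Lambda|\le10$, so $\CC f$ is a fivefold or threefold axis. Then $B$ is a rotation about this axis, $H=\ty H_3$, and $-A$ is a rotation of order $3$ or~$5$. The non-Kummer possibilities are lines 12--14. Their cycle counts are read off from the vertices of the icosahedron and the dodecahedron.
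\end{proof}

\section{Exceptional groups: Higher ranks}\label{sec:high}

\begin{proposition}\label{prop:high}
In rank $n\ge4$, $g=0$ exactly for lines {\rm16--19}.
\end{proposition}

The proof takes the groups of Lemma~\ref{lem:structure} in turn, assuming $g=0$. The normalizer of $W$ is $\CC^*\widehat W$, where $\widehat W=W$ with two exceptions: $\widehat W=\ty F_4$ for $\ty D_4$, and $\widehat W=\ty F_4.2$ for $\ty F_4$ \cite[\S\,3]{BMM}. So one may write
\[
B=\lambda^{-1}w_0,\qquad A=\lambda^{-1}w_\infty,\qquad w_\infty=Rw_0,\qquad w_0\in\widehat W,
\]
where $\lambda$ is an eigenvalue of~$w_0$. The order of any eigenvalue of an element of $W$ divides a degree of~$W$~\cite{Spr}.

\subsection{The non-real groups}

All five act irreducibly on traceless endomorphisms, so (\ref{eq:star}) holds. For $G_{32}$ and $G_{34}$, moreover, $U=\Sym^2V\otimes V^*$ is the sum of $V$ and an irreducible module. Both facts are in~\cite{BNRT}, where these groups appear as unitary $2$-groups and $3$-groups.

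\smallskip
\emph{The groups $G_{32}$ and $G_{34}$.} The $K$-fixed tensor $f^2\otimes f^*$ has rank one as a map $V\to\Sym^2V$, so it is not in the summand~$V$. Lemma~\ref{lem:scott} then gives $\delta(U)=0$.

Now $\dim U^B$ counts the unordered pairs $x,y\in\beta$, possibly equal, with $x+y\in\beta$. So it is at most $n(n+1)/2$. For each $x\in\alpha$ there is a $y\in\alpha$ with $x+y\notin\alpha$, since otherwise $0\in\alpha$. Hence $\dim U^A\le n^2/2$.

For $G_{32}$, where $n=4$ and $R$ has order $3$, the codimension of $U^R$ is $19>10+8$. For $G_{34}$, where $n=6$ and $R$ has order $2$, it is $41>21+18$. In both cases $\delta(U)>0$, a contradiction.

\smallskip
\emph{The groups $G_{29}$ and $G_{31}$.} These are defined over $\QQ({\rm i})$, and each of their degrees divides $20$ or~$24$. They have quotients $\mathfrak S_5$ and $\mathfrak S_6$ in which reflections become transpositions. By (S), one of $w_0,w_\infty$ has order divisible by~$5$. Its eigenvalues are then the primitive fifth roots of unity times a power of ${\rm i}$, and its determinant is~$1$. The other has determinant $-1$, and so has order dividing~$24$.

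If the former is $w_0$, then $A^{24}=\lambda^{-24}\ne1$, against~(\ref{eq:star}). So it is $w_\infty$, and (\ref{eq:star}) gives $\alpha=\{\frac15,\frac25,\frac35,\frac45\}$ and $\lambda^4=1$. The set $\beta$ contains $0$ and an element between $\frac25$ and~$\frac35$. If that element were $\pm\frac5{12}$ or $\pm\frac{11}{24}$, conjugation over $\QQ({\rm i})$ would put $\pm\frac1{12}$ or $\mp\frac1{24}$ in $\beta$, against~(M2). So it is $\frac12$, and $\det B=-1$ gives $\beta=\{0,\frac12,\pm t\}$. By (M1), $H$ then has a real character, a contradiction.

\smallskip
\emph{The group $G_{33}=\{\pm1\}\times PSp_4(3)$.} Changing the sign of $\lambda$ if necessary, write $w_0=u_0$ and $w_\infty=-u_\infty$ with $u_0,u_\infty\in PSp_4(3)$. The elements of this group with simple eigenvalues have orders $5,6,9,12$. Up to negation, their parameters are~\cite{Atlas}
\[
[0]_5,\qquad \tfrac16\{0,1,2,4,5\},\qquad \tfrac19\{0,1,4,6,7\},\qquad \tfrac1{12}\{1,3,4,7,9\}.
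\]
If one of $u_0,u_\infty$ had order $6$, disjointness would force the other to have order $5$, and $W$ would be real. So neither has order~$6$.

By (\ref{eq:star}), the order of $-\lambda$ divides that of~$u_\infty$. The former is even, so the latter is~$12$. By disjointness $u_0$ has order $5$ or $9$, whence $\lambda^3=1$. Thus $u_0^3\ne1$ fixes $f$, and $P\ne1$.

Every nontrivial proper parabolic subgroup of $G_{33}$ has $|P|/N_P\le36$, with equality for $G(3,3,4)$. So a mirror contains at least $51840/(45\cdot36)=32$ points of~$\OO$. But $A^{12}=1$, and $A^6$ is the negative of a reflection. Hence $A$ has at least three marked cycles, a contradiction.

\subsection{The real groups of ranks four and eight}

For $W=\ty F_4,\ty H_4,\ty E_8$ one has $\CC^*H=\CC^*\widehat W$. (For $\ty F_4$, this is because one class of reflections does not generate~$W$.) The group $\widehat W$ acts irreducibly on harmonic cubics. For $\ty E_8$ this is the representation of degree~$112$. In rank four, the rotations in $\widehat W$ form a central product of two binary octahedral or two binary icosahedral groups, acting on $\Sym^3\CC^2\otimes\Sym^3\CC^2$.

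Let $cw\in H$ act on $\Sym^3V$ as $c\Sym^3w$. This module is the sum of $V$ and the harmonic cubics. The vector $f^2\bar f$ is $K$-fixed, and is not divisible by the invariant quadratic form. So Lemma~\ref{lem:scott} gives
\begin{equation}\label{eq:cubic}
\kappa(w_0)+\kappa(w_\infty)=\tbinom n2+1,
\end{equation}
where $\kappa(w)$ is the multiplicity of $\lambda$ as an eigenvalue of $\Sym^3w$. Let $T\le n^2$ count the ordered triples of eigenvalues of $w$ with product~$\lambda$. Since the eigenvalues are simple, Burnside's lemma gives
\begin{equation}\label{eq:kappa}
\kappa(w)\le(T+3n+6)/6 .
\end{equation}

\emph{The group $\ty E_8$.} By \cite[Table~8.3]{BH}, one of $w_0,w_\infty$ has characteristic polynomial $\Phi_{15}$, $\Phi_{30}$, $\Phi_{20}$ or~$\Phi_{24}$. Counting one prime at a time, $T$ is at most $3\cdot13$, $3\cdot13$, $4\cdot13$ or $16\cdot3$ for this element. By (\ref{eq:kappa}), the left side of (\ref{eq:cubic}) is at most $13+15<29$.

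\smallskip
\emph{Rank four: the spectra.} Let $W=\ty D_4$, $\ty F_4$ or~$\ty H_4$. One of $w_0,w_\infty$ is a rotation $\rho$ with parameters $\pm x,\pm y$. The other, $\sigma$, has parameters $0,\frac12,\pm t$ with $0<t<\frac12$.

On the two halves of $\bigwedge^2\mathbb R^4$, $\rho$ rotates through $x+y$ and $x-y$ turns. As $\rho$ has simple eigenvalues, the orders of $x\pm y$ both lie in $\{2,3,4\}$ or both lie in $\{2,3,5\}$. The same consideration, applied to $\sigma^2$, shows that $\sigma$ has order $4$, $6$, $8$ or~$10$. After a change of sign, the eigenvalues of $\rho$ are primitive roots of unity of one order, which is $5$, $8$, $12$, $15$, $20$ or~$24$.

For order $5$, (M2) leaves $t=\frac14,\frac13$. For order $8$, it leaves $t=\frac16,\frac14,\frac13$. All these data are Kummer or trinomial. For orders $12$ and $20$, the value $t=\frac14$ is Kummer. These cases are therefore excluded.

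\smallskip
\emph{The groups $\ty F_4$ and $\ty H_4$.} By (\ref{eq:cubic}) and (\ref{eq:kappa}), $\kappa(\rho)+\kappa(\sigma)=7$, and each term is at most~$5$. So both are positive. In particular $\lambda$ has order at most $10$, and must be an eigenvalue of~$\sigma$.

If $\rho$ has order $12$ or $20$, a product of three of its eigenvalues has order congruent to $4$ modulo~$8$. This forces $t=\frac14$, which was excluded.

Otherwise $(x,y)$ is conjugate to $(\frac1{15},\frac4{15})$ or $(\frac1{24},\frac7{24})$. The parameters of $\Sym^3\rho$ are $\pm3x$, $\pm3y$, $\pm2x\pm y$, $\pm x\pm2y$, and $\pm x,\pm y$ twice each. Those of order at most $10$ have order $5$ or $8$, and each occurs twice. So $\lambda=e(\pm t)$ has order $5$ or $8$, and then $\kappa(\sigma)=3$. The sum is $5$, a contradiction.

\smallskip
\emph{The group $\ty D_4$.} Here the characteristic polynomials of $\rho,\sigma$ are rational, so $\rho^6=-1$ and $\sigma^6=1$. Then $B^6=1$ and $A^6=-1$, and Lemma~\ref{lem:marked} gives $D\le24$. So $P$ has type $\ty A_3$ or $3\ty A_1$. In the first case $\Lambda$ consists of four lines, and $H$ is imprimitive. In the second, $\OO$ is the root system up to scale. Then $A$ has two marked cycles and $R$ has a third, a contradiction.

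\subsection{The groups $\ty E_6$ and $\ty E_7$}

Here (\ref{eq:star}) holds by Lemma~\ref{lem:star}. Conjugacy classes are identified by their characteristic polynomials, as in~\cite{Carter}.

\smallskip
\emph{The group $\ty E_6$.} By \cite[Table~8.3]{BH} there are five possibilities for the unordered pair $\{w_0,w_\infty\}$. Either $\Phi_9$ is paired with one of $\Phi_1\Phi_2\Phi_8$, $\Phi_1\Phi_2\Phi_5$, $\Phi_1\Phi_2\Phi_4\Phi_6$, or $\Phi_3\Phi_{12}$ is paired with one of the first two. By (\ref{eq:star}), the order of $\lambda$ divides that of~$w_\infty$. So either $w_\infty$ has polynomial $\Phi_9$ and $\lambda=1$, or it has polynomial $\Phi_3\Phi_{12}$ and $\lambda=\pm1$.

Let $\lambda=-1$. If $w_0$ is a Coxeter element of $\ty A_4+\ty A_1$, then $f$ may be taken to be a root. The power $B^5$ negates the $30$ roots orthogonal to $f$, and $B^{10}=1$, so there are three marked cycles.

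Otherwise $w_0$ is a Coxeter element of $\ty D_5$. In standard coordinates $f=e_5$, and $B^4=-1$ on the span of $e_1,\dots,e_4$. This span contains $24$ points of $\OO$, namely the $\pm e_i$ and their images under triality, which $\ty E_6$ induces on~$\ty D_4$. As $B^8=1$, there are again three marked cycles.

Let $\lambda=1$, so that $H=W$. If $w_0$ has polynomial $\Phi_1\Phi_2\Phi_5$, then $P=\ty A_4+\ty A_1$ and $D=216$. A reflection fixes $66$ points. An element of order $5$ fixes one point, since its centralizer has order~$10$. So $c_1=141$ and $c_0=29$. A power of $A$ of prime order either has no eigenvalue $1$, or has the eigenvalue $-1$ four times, so it is not conjugate into~$P$. Thus $c_\infty\le24$ and $g>0$.

The remaining cases are lines 16--18. There $P=\ty D_5$, and $\OO$ consists of the $27$ minuscule weights. From $\CC[\OO]\cong V\oplus\Sym^2V$ one reads off $(c_0,c_1,c_\infty)=(5,21,3)$, so $g=0$.

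\smallskip
\emph{The group $\ty E_7$.} Write $w_0=u_0$ and $w_\infty=-u_\infty$, with $u_0,u_\infty$ of determinant~$1$. By \cite[Table~8.3]{BH}, their characteristic polynomials are two distinct members of
\[
\Phi_1\Phi_7,\qquad\Phi_1\Phi_9,\qquad\Phi_1\Phi_3\Phi_5,\qquad\Phi_1\Phi_3\Phi_{12},
\]
other than the last two together. The order of $-\lambda$ is even, and divides that of $u_\infty$ by~(\ref{eq:star}). So $u_\infty$ is a Coxeter element of $\ty E_6$, $u_0$ has order $7$ or $9$, and $\lambda=1$.

If $u_0$ has order $7$, then $P=\ty A_6$, $D=576$, $c_1=384$ and $c_0=84$. The involution $A^6$ has the eigenvalue $-1$ four times, so it is not conjugate into~$P$. The power $A^4$ fixes at most two points. Hence $c_\infty\le48$ and $g>0$.

If $u_0$ has order $9$, the datum is line 19, and $P=\ty E_6$. Under $\ty E_6$, the $56$ points of $\OO$ split as $1+1+27+27$, and $-1$ exchanges the parts of equal size. On a part of size $27$, $u_0$ has cycles of lengths $9,9,9$, and a Coxeter element has cycles of lengths $12,12,3$. A reflection fixes $32$ points. So $(c_0,c_1,c_\infty)=(8,44,6)$ and $g=0$. This proves Proposition~\ref{prop:high}.

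\subsection{Proofs of the main theorems}

By Lemma~\ref{lem:sheets}, the genus depends only on the conjugacy class of the datum. Families (i)--(iii) have genus zero, by the formulas cited in the introduction and by~(\ref{eq:sample}). A datum of rank one is that of some $(1-\zeta)^{-a}$, and lies in family~(i). Every other admissible datum is covered by Proposition \ref{prop:kummer}, \ref{prop:tri}, \ref{prop:two}, \ref{prop:three} or~\ref{prop:high}. This proves Theorem~\ref{thm:main}.

Only finitely many admissible data of rank at least two are neither Kummer nor trinomial. Indeed, there are finitely many possible groups $\overline H$, and since $B$ and $R$ have the eigenvalue $1$, their projective images determine them up to finitely many choices. Theorem~\ref{thm:finite} therefore follows from Propositions \ref{prop:kummer} and~\ref{prop:tri}.\qed

\end{document}
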